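\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=22mm]{geometry}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\mf}{\mathfrak}
\newcommand{\oo}{\mathsf o}
\newcommand{\uu}{\mathsf u}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Odd length in affine and Kac--Moody Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the odd length on the Weyl group of an arbitrary generalized Cartan matrix. We determine when its signed generating function exists, and in all these cases we give an explicit rational formula for it, over the group and over every parabolic quotient. In every affine type, twisted or not, we prove a product formula analogous to Bott's formula for the Poincar\'e series. We also show that such a factorization can fail in compact hyperbolic type.
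\end{abstract}

\section{Introduction}

The odd length $L(w)$ of an element $w$ of a Weyl group $W$ is the number of its inversions of odd height. It was introduced in type $A$ in \cite{KV}, in type $B$ in \cite{SV}, in type $D$ in \cite{BC2}, and for all finite Weyl groups by Brenti and Carnevale \cite{BC3}, who factored
\[
F(x)=\sum_{w\in W}(-1)^{\ell(w)}x^{L(w)}
\]
outside type $E_8$. Stembridge \cite{Ste} settled $E_8$ and expressed the factors through the degrees of an associated reflection group. He also proved that $F$ is divisible by the series of each parabolic subgroup, and gave sufficient conditions for the ratio to be the series of the quotient. Formulas for the quotients of the classical groups are in \cite{BC1}, \cite{La}, \cite{BC2} and \cite{GY}. The statistic $L(w^{-1})$ appeared earlier, as a number of blow-ups of the Toda lattice, in work of Casian and Kodama \cite{CK1}. They identified $F(q)$, up to sign and a power of $q$, with the number of $\mathbb F_q$-points of a maximal compact subgroup of the split dual group. In \cite{CK2} they also discuss the periodic lattice, of type $A_n^{(1)}$, and we claim no novelty for $F$ in that type.

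Here we treat the Weyl groups of all generalized Cartan matrices. We characterize those for which $F$ exists as a power series, and for each of them we compute the signed generating function over every parabolic quotient by a single formula (Theorem~\ref{thm:main}). The series exists in all affine types, and there we prove that it is a ratio of products of binomials, determined by the degrees of three compact groups (Theorem~\ref{thm:aff} and Corollary~\ref{cor:table}). For instance, in type $E_8^{(1)}$,
\[
F(x)=\prod_{m=2,4,6,8,8,10,12,14}(1-x^m)^2\Big/\prod_{d=2,8,12,14,18,20,24,30}(1-x^d).
\]
Along the way we give a case-free proof of a multigraded refinement of the formula for finite groups; this refinement is what governs the quotients. No computer calculations are used. The plan follows the proofs by Solomon \cite{So} and Steinberg \cite{St} of the formulas of Chevalley and Bott \cite{Bo}: an alternating sum over parabolic subgroups is matched with an Euler characteristic.

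In \S2 we fix notation and state the classical results that we need. In \S3 we decide when $F$ exists and reduce quotients to parabolic subgroups. In \S4 we attach a complex of invariant polynomials to a compact group action whose orbit space is a simplex. We apply this to finite types in \S5 and to affine types in \S6. In \S7 we prove the general formula and give a hyperbolic group whose series is not a ratio of products of binomials.

\section{Preliminaries}

We follow \cite{BB} for Coxeter groups and \cite{Ka} for root systems and the names of the affine types. Let $(a_{st})_{s,t\in S}$ be a generalized Cartan matrix, not necessarily symmetrizable, with $S$ finite. Fix a realization with linearly independent simple roots $\alpha_s$ and simple coroots $\alpha_s^\vee$, so that $\langle\alpha_t,\alpha_s^\vee\rangle=a_{st}$. Let $Q$ and $Q^\vee$ be the lattices they span, $(W,S)$ the Weyl group, and $\Phi$ the set of real roots. Choose $\rho^\vee$ with $\langle\alpha_s,\rho^\vee\rangle=1$ for all $s$. Then $\hgt(\alpha)=\langle\alpha,\rho^\vee\rangle$, and we set
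\[
\Inv(w)=\{\alpha\in\Phi^+: w(\alpha)\in\Phi^-\},\qquad
L(w)=|\{\alpha\in\Inv(w):\hgt(\alpha)\text{ is odd}\}|.
\]
For $J\subseteq S$ let $W_J$ be the subgroup generated by $J$, and let $W^J=\{w:\ell(ws)>\ell(w)\text{ for all }s\in J\}$. We call $J$ \emph{spherical} if $W_J$ is finite.

For a compact Lie group $G$ with Lie algebra $\mf g$, let $R(G)=\R[\mf g]^G$ be the graded algebra of invariant polynomials. We use the following facts, in which $G$ is connected (see \cite{GHV}, \cite{He}, \cite{Hu}, \cite{Kn}, \cite{St}).

\begin{itemize}
\item[(G1)] $R(G)$ is a polynomial algebra on $\rk G$ homogeneous \emph{basic invariants} $f_i$. Their degrees $d_i$ satisfy $\sum(2d_i-1)=\dim G$, and we put $P_{\mf g}(x)=\prod(1-x^{d_i})$. At a regular element, the gradients of the $f_i$ form a basis of its centralizer. If $H\subseteq G$ is closed and connected, then $R(H)$ is a finitely generated $R(G)$-module.
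\item[(G2)] In a finite root system whose Weyl group has degrees $d_i$, the number of roots of height $j\ge1$ is $|\{i:d_i>j\}|$.
\item[(G3)] If $G$ is simply connected, the fixed subgroup of any automorphism of $G$ is connected.
\item[(G4)] Let $\theta$ be an involution of $G$. The maximal abelian subspaces of its $(-1)$-eigenspace in $\mf g$ are conjugate under the identity component of $G^\theta$. The centralizer in $\mf g$ of a Cartan subalgebra of $\mf g^\theta$ is a Cartan subalgebra.
\item[(G5)] Let $\omega=g^{-1}dg$, and regard $f_i$ as a symmetric multilinear form. Then $H^*(G;\R)$ is the exterior algebra on the classes of the forms $f_i(\omega,[\omega,\omega],\dots,[\omega,\omega])$.
\end{itemize}

Let $U$ be compact and simply connected, with maximal torus $T$. Let $e_i^\pm$ be Chevalley generators of $\mf u_{\mathbb C}$ with $\overline{e_i^+}=-e_i^-$, the bar denoting conjugation with respect to $\mf u$. The \emph{Chevalley involution} $\theta$ of $U$ is defined by $\theta(e_i^\pm)=-e_i^\mp$. It inverts $T$ and commutes with the diagram automorphisms, and $\mf u^\theta$ is a maximal compact subalgebra of the split real form of $\mf u_{\mathbb C}$. We need the standard description of twisted conjugacy classes; see \cite[\S2.2]{Me} and \cite[\S\S8.3, 8.6]{Ka}.

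\begin{pro}\label{pro:alcove}
Let $U$ be simple of type $X_r$, and let $\sigma$ be a diagram automorphism of order $k\le2$. Then $T^\sigma$ is a maximal torus of $U^\sigma$. There are a simplex $\Sigma\subset\mf t^\sigma$, with facets indexed by the nodes $s$ of the diagram $X_r^{(k)}$, and characters $\beta_s$ and cocharacters $\beta_s^\vee$ of $T^\sigma$, with the following properties.
\begin{enumerate}
\item[(i)] The numbers $\langle\beta_t,\beta_s^\vee\rangle$ form the generalized Cartan matrix of type $X_r^{(k)}$, and the $\beta_s^\vee$ generate the cocharacter lattice.
\item[(ii)] The facet $s$ is parallel to $\ker\beta_s$, and $\Sigma$ is a fundamental domain for the group generated by the reflections in its facets.
\item[(iii)] Each orbit of the action $g\mapsto hg\sigma(h)^{-1}$ of $U$ on itself contains $\exp v$ for exactly one $v\in\Sigma$.
\item[(iv)] The stabilizer $U_v$ of $\exp v$ depends only on the set $J$ of facets containing $v$. It is connected, with maximal torus $T^\sigma$, simple roots $\beta_s$ and simple coroots $\beta_s^\vee$ $(s\in J)$.
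\end{enumerate}
\end{pro}

Concerning (i), the cocharacter lattice is spanned by the sums of the simple coroots of $U$ over the $\sigma$-orbits. These sums all occur among the $\beta_s^\vee$, except in type $A_{2n}^{(2)}$. There the middle one is doubled, but the remaining $\beta_s^\vee$ is minus the sum of all simple coroots.

Finally, let a compact group $G$ act on a manifold $X$. The \emph{Cartan complex} is $\Omega_G(X)=(\R[\mf g]\otimes\Omega(X))^G$, with linear functions on $\mf g$ in degree $2$. Its differential is $(d_G\eta)(\xi)=(d+\iota_\xi)\eta(\xi)$, where $\iota_\xi$ is contraction with the vector field whose flow is $\exp(t\xi)$. We use two of its properties \cite{GS}, the second being the Thom isomorphism.
\begin{itemize}
\item[(E1)] Restriction to the base point and to $\mf h$ is a quasi-isomorphism $\Omega_G(G/H)\to R(H)$.
\item[(E2)] Let $G$ be connected, and let $X$ be the unit sphere of an orthogonal representation $V$. The relative cohomology of $R(G)\to\Omega_G(X)$ is a free $R(G)$-module on one generator of degree $\dim V$. An automorphism of the pair $(G,V)$ multiplies this generator by the sign of its determinant on $V$.
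\end{itemize}

\section{Odd length and quotients}

In this section we decide when $F$ exists, and we express the series of a quotient through a refinement of the series of the corresponding parabolic subgroup. As in \cite{CK1} and \cite{Ste}, we let $W$ act on the possible parities of the roots.

Let $\Gamma=Q^\vee/2Q^\vee$. We write $z^\gamma$ $(\gamma\in\Gamma)$ for the basis of the group ring $\Z[\Gamma]$, and $z_s=z^{\alpha_s^\vee}$, so that $z_s^2=1$. The rule $w\cdot\gamma=w(\gamma+\rho^\vee)-\rho^\vee$ defines an action of $W$ on $Q^\vee$, which descends to $\Gamma$. Let $L_\gamma(w)$ be the number of $\alpha\in\Inv(w)$ with $\langle\alpha,\gamma+\rho^\vee\rangle$ odd; thus $L_0=L$. Define $\Z[[x]]$-linear operators on $\Z[\Gamma][[x]]$ by
\[
M_w(z^\gamma)=(-1)^{\ell(w)}x^{L_\gamma(w)}z^{w\cdot\gamma}.
\]
For $s\in S$ this reads
\begin{equation}\label{eq:Ms}
M_s(z^\gamma)=\begin{cases}-xz_sz^\gamma,&\text{if $\langle\alpha_s,\gamma\rangle$ is even,}\\ -z^\gamma,&\text{if $\langle\alpha_s,\gamma\rangle$ is odd.}\end{cases}
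\end{equation}

\begin{lem}\label{lem:mult}
If $\ell(uv)=\ell(u)+\ell(v)$, then $M_{uv}=M_uM_v$. In particular, $L$ depends only on $(W,S)$ and on the $a_{st}$ modulo $2$.
\end{lem}
\begin{proof}
We have $\Inv(uv)=\Inv(v)\sqcup v^{-1}\Inv(u)$ and $\langle v^{-1}\alpha,\gamma+\rho^\vee\rangle=\langle\alpha,v\cdot\gamma+\rho^\vee\rangle$. Hence $L_\gamma(uv)=L_\gamma(v)+L_{v\cdot\gamma}(u)$. The last claim follows from \eqref{eq:Ms}.
\end{proof}

\begin{defn}
We call $\Phi$ \emph{admissible} if $L$ takes each value finitely many times, that is, if the sum $F(x)$ is defined as a formal power series.
\end{defn}

Let $\cO=W\cdot0\subseteq\Gamma$, and let $E(\gamma)=\{s\in S:\langle\alpha_s,\gamma\rangle\text{ is odd}\}$. Since $\Gamma$ is finite, the following criterion is a finite check.

\begin{pro}\label{pro:adm}
The system $\Phi$ is admissible if and only if $E(\gamma)$ is spherical for all $\gamma\in\cO$. In this case each $L_\gamma$ with $\gamma\in\cO$ has finite fibres. All systems of finite or affine type are admissible.
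\end{pro}
\begin{proof}
Let $\gamma=w\cdot 0$. By \eqref{eq:Ms} the group $W_{E(\gamma)}$ fixes $\gamma$, so we may take $w$ minimal in $W_{E(\gamma)}w$. Then $L(uw)=L(w)$ for all $u\in W_{E(\gamma)}$, which proves necessity.

Conversely, let $c$ bound the lengths in all the groups $W_{E(\gamma')}$ with $\gamma'\in\cO$. Apply the letters of a reduced word for $w$ to $z^\gamma$ one at a time. Exactly $L_\gamma(w)$ of them fall under the first case of \eqref{eq:Ms}. Any run of the other letters is a reduced word in some $W_{E(\gamma')}$. Hence $\ell(w)\le L_\gamma(w)+c(L_\gamma(w)+1)$.

In affine type all proper subsets of $S$ are spherical. If $E(\gamma)=S$, then $W$ fixes $\gamma$. Since $W$ does not fix $0$, such a $\gamma$ is not in $\cO$.
\end{proof}

From now on $\Phi$ is admissible. For $J\subseteq S$ put
\[
\cF_J=\sum_{w\in W_J}(-1)^{\ell(w)}x^{L(w)}z^{w\cdot0},\qquad
\cF^J=\sum_{w\in W^J}(-1)^{\ell(w)}x^{L(w)}z^{w\cdot0}.
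\]
The series $\cF_J$ depends only on the submatrix indexed by $J$. Every $w\ne e$ has a simple inversion, so $\cF_J\equiv1\pmod x$ and $\cF_J$ is invertible. Let
\[
\Gamma_J=\{\gamma\in\Gamma:\langle\alpha_s,\gamma\rangle\text{ is even for all }s\in J\},
\]
and let $\pi_J$ be the projection that deletes the terms $z^\gamma$ with $\gamma\notin\Gamma_J$. Let $\mathcal V$ be the $\Z[[x]]$-span of $\{z^\gamma:\gamma\in\cO\}$. By Proposition~\ref{pro:adm}, $M(Y)=\sum_{w\in Y}M_w$ is a well defined operator on $\mathcal V$ for every $Y\subseteq W$.

\begin{lem}\label{lem:proj}
We have $\pi_J(\cF_J)=\cF_J$, and $M(W_J)f=\cF_J\,\pi_J(f)$ for all $f\in\mathcal V$.
\end{lem}
\begin{proof}
For $s\in J$ and $Y=\{w\in W_J:\ell(ws)>\ell(w)\}$, Lemma~\ref{lem:mult} gives
\[
M(W_J)=M(Y)(1+M_s)=(1+M_s)M(Y^{-1}).
\]
By \eqref{eq:Ms}, $1+M_s=(1-xz_s)\pi_{\{s\}}$. Since $\alpha_s^\vee\in\Gamma_{\{s\}}$, the second factorization shows that $\cF_J=M(W_J)1$ is supported on $\Gamma_{\{s\}}$ for each $s\in J$, hence on $\Gamma_J$. The first shows that $M(W_J)z^\gamma=0$ if $\gamma\notin\Gamma_J$. If $\gamma\in\Gamma_J$ and $w\in W_J$, then $L_\gamma(w)=L(w)$ and $w\cdot\gamma=\gamma+w\cdot0$, so $M(W_J)z^\gamma=\cF_Jz^\gamma$.
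\end{proof}

\begin{thm}\label{thm:quot}
For all $J\subseteq S$ we have $\cF^J=\cF_S\,\pi_S(\cF_J^{-1})$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:proj}, each power $\cF_J^n=M(W_J)^n1$ lies in $\mathcal V$ and is supported on the subgroup $\Gamma_J$. The same then holds for $\cF_J^{-1}=\sum_{n\ge0}(1-\cF_J)^n$, and $M(W_J)\cF_J^{-1}=1$. As $M(W)=M(W^J)M(W_J)$, we obtain
\[
\cF^J=M(W^J)1=M(W)\cF_J^{-1}=\cF_S\,\pi_S(\cF_J^{-1}).\qedhere
\]
\end{proof}

If $W$ is finite, let $w_0$ be its longest element, $N=|\Phi^+|$, and $\kappa=w_0\cdot0$. Thus $\kappa$ is the class in $\Gamma$ of the sum of the positive coroots.

\begin{cor}\label{cor:alt}
We have
\[
\sum_{J\subseteq S}(-1)^{|J|}\pi_S(\cF_J^{-1})=
\begin{cases}(-1)^Nx^{L(w_0)}z^\kappa\,\cF_S^{-1},&\text{if $W$ is finite,}\\0,&\text{otherwise.}\end{cases}
\]
\end{cor}
\begin{proof}
In $\sum_J(-1)^{|J|}\cF^J$ the contributions of $w$ cancel unless $\ell(ws)<\ell(w)$ for all $s\in S$. This happens only if $W$ is finite and $w=w_0$. Now divide by $\cF_S$.
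\end{proof}

\section{Invariant polynomials}

In this section we construct Hilbert series $\cH_J$, which will turn out to be the inverses of the $\cF_J$, and a complex that computes their alternating sums.

For spherical $J$, let $U_J$ be the compact simply connected group whose simple \emph{roots} are the $\alpha_s^\vee$ $(s\in J)$. Let $K_J=U_J^\theta$; it is connected by (G3). A character $\chi\in\widehat\Gamma=\mathrm{Hom}(\Gamma,\pm1)$ acts on $U_J$ by $e_s^\pm\mapsto\chi(\alpha_s^\vee)e_s^\pm$. This action fixes the maximal torus and commutes with $\theta$. It therefore grades $R(K_J)$ by $\Gamma$, with $\chi$ acting as $\chi(\gamma)$ in degree $\gamma$. Choose basic invariants of $K_J$ that are eigenvectors of $\widehat\Gamma$, of degrees $m_i$ and $\Gamma$-degrees $\gamma_i$. The Hilbert series of $R(K_J)$ is
\begin{equation}\label{eq:H}
\cH_J=\prod_{i=1}^{\rk K_J}(1-z^{\gamma_i}x^{m_i})^{-1}.
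\end{equation}

\begin{lem}\label{lem:stab}
Let $G$ be a compact connected group with an involution $\theta$ that inverts a maximal torus $T'$. Suppose that the cocharacter lattice of $T'$ is generated by elements $\beta_s^\vee$ $(s\in S)$, that $G$ has simple roots $\beta_t$ and simple coroots $\beta_t^\vee$ $(t\in J)$, and that $\langle\beta_t,\beta_s^\vee\rangle=\langle\alpha_s,\alpha_t^\vee\rangle$ for $t\in J$, $s\in S$. Then:
\begin{enumerate}
\item[(i)] each element of the Weyl group of $G$ has a representative in the identity component of $G^\theta$;
\item[(ii)] $R(G^\theta)$ is isomorphic to the part of $R(K_J)$ with $\Gamma$-degrees in $\Gamma_S$, whose Hilbert series is $\pi_S(\cH_J)$.
\end{enumerate}
\end{lem}
\begin{proof}
The involution $\theta$ exchanges opposite root spaces and commutes with complex conjugation. So $\theta(e_t^+)=-c_te_t^-$ with $|c_t|=1$, and after rescaling the Chevalley generators by numbers of modulus one we have $c_t=1$. As $\theta=-1$ on the centre of $\mf g$, this identifies $\mf g^\theta$ with $\mf k_J$. The elements $\exp\frac\pi2(e_t^+-e_t^-)$ represent the simple reflections, which proves (i).

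By (G4) and (i), each component of $G^\theta$ contains an element that centralizes $T'$, and hence lies in $T'$. So $G^\theta$ is generated by its identity component and by $T'\cap G^\theta=\{h\in T':h^2=1\}$. The latter group is generated by the elements $\beta_s^\vee(-1)$, $s\in S$. The element $\beta_s^\vee(-1)$ acts on $\mf k_J$ as the character $\gamma\mapsto(-1)^{\langle\alpha_s,\gamma\rangle}$. This proves (ii).
\end{proof}

\begin{defn}
Let a compact Lie group $G$ act smoothly on a compact manifold $X$. A \emph{section} is a smooth map $\phi$ from a closed simplex $\Sigma$ to $X$ such that each orbit contains $\phi(v)$ for exactly one $v\in\Sigma$, and the stabilizer of $\phi(v)$ is the same group $G_\tau$ for all $v$ in the relative interior of a face $\tau$.
\end{defn}

If $\tau'\subseteq\tau$, then $G_\tau\subseteq G_{\tau'}$ by continuity. Order the vertices of $\Sigma$, and put $C^p=\bigoplus_{\dim\tau=p}R(G_\tau)$. This is a complex $C$ with differential $(\delta c)_\tau=\sum_i(-1)^ic_{\partial_i\tau}|_{\mf g_\tau}$. We write $C^{p,k}$ for the part of $C^p$ of polynomial degree $k$, and give it total degree $p+2k$. Note that $\delta$ preserves $k$. The next lemma is an equivariant form of the simplicial de Rham theorem \cite{Du}.

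\begin{lem}\label{lem:int}
The map $\Psi:\Omega_G(X)\to C$ given by $\Psi(\eta)_\tau(\xi)=\int_\tau\phi^*\eta(\xi)$, for $\xi\in\mf g_\tau$, is an $R(G)$-linear quasi-isomorphism.
\end{lem}
\begin{proof}
Linearity is clear. Define $\phi_\tau:\tau\times G/G_\tau\to X$ by $\phi_\tau(v,gG_\tau)=g\phi(v)$. Let $D=\bigoplus_\tau\Omega(G/G_\tau)$, where the summand of $\tau$ is shifted in degree by $\dim\tau$. Give it the differential $\delta+(-1)^{\dim\tau}d$, where $\delta$ is the alternating sum of the pull-backs along the maps $G/G_\tau\to G/G_{\partial_i\tau}$. By Stokes' theorem, integrating $\phi_\tau^*\eta$ over the factor $\tau$ defines a $G$-equivariant chain map $\Psi_0:\Omega(X)\to D$.

We claim that $\Psi_0$ is a quasi-isomorphism. It is adjoint to the map $c\mapsto(\phi_\tau)_*(\tau\times c)$ from the total complex of singular chains of the spaces $G/G_\tau$ to the singular chains of $X$. Filter the source by $\dim\tau$, and filter $X$ by the unions $X_p$ of the orbits over the $p$-skeleton of $\Sigma$. By compactness, $X_p$ is obtained from $X_{p-1}$ by attaching the spaces $\tau\times G/G_\tau$ with $\dim\tau=p$ along $\partial\tau\times G/G_\tau$. So the map of chains induces isomorphisms on the homology of the successive quotients, and hence on homology. It preserves smooth chains, and the claim follows from de Rham's theorem.

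Let $\iota_\xi$ act on the summand of $\tau$ in $D$ with the sign $(-1)^{\dim\tau}$. Then $\Psi_0$ commutes with $\iota_\xi$, and so induces a chain map
\[
\Omega_G(X)\to(\R[\mf g]\otimes D)^G=\bigoplus_\tau\Omega_G(G/G_\tau).
\]
Filter both sides by polynomial degree; this filtration is finite in each total degree. By the claim and averaging over $G$, the associated graded map is a quasi-isomorphism, and so is the map itself. Finally, restriction to the base points is a quasi-isomorphism from the right-hand side to $C$, by (E1) and the filtration by $\dim\tau$. The composite is $\Psi$.
\end{proof}

\section{Finite types}

In this section $W$ is finite of rank $r$. We write $U=U_S$ and $K=K_S$, and $\mf u=\mf k\oplus\mf p$ for the eigenspace decomposition under $\theta$. Each pair of opposite roots $\pm\alpha^\vee$ of $U$ contributes one line to $\mf k$ and one to $\mf p$, on which $\chi\in\widehat\Gamma$ acts as $\chi(\alpha^\vee)$, and $\mf t\subseteq\mf p$. Hence $\dim\mf k=N$, $\dim\mf p=N+r$, and $\chi$ has determinant $\chi(\kappa)$ on $\mf p$. Let $f_1,\dots,f_r$ be basic invariants of $U$, of degrees $d_1,\dots,d_r$.

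\begin{lem}\label{lem:rank}
If $d_i$ is odd, then $f_i$ vanishes on $\mf k$. The number of even $d_i$ is $\rk K$. The degrees of $K$ add up to $L(w_0)$.
\end{lem}
\begin{proof}
We have $f_i\circ\theta=(-1)^{d_i}f_i$, since both sides are invariant and they agree on $\mf t$. This gives the first claim. Let $\xi$ be a generic element of a Cartan subalgebra of $\mf k$. By (G4) its centralizer $\mf h$ in $\mf u$ is a Cartan subalgebra, and $\dim\mf h^\theta=\rk K$. By (G1) the gradients $\nabla f_i(\xi)$ form a basis of $\mf h$, and $\theta$ multiplies $\nabla f_i(\xi)$ by $(-1)^{d_i}$. This gives the second claim. Since $N=\sum(d_i-1)$, the degrees of $K$ add up to $(N+\rk K)/2=\sum\lfloor d_i/2\rfloor$. By (G2) this is the number of positive roots of odd height.
\end{proof}

The specialization of the next theorem at $z=1$ is known; see \cite{CK1} and \cite{Ste}.

\begin{thm}\label{thm:fin}
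Let $W$ be finite, and let $m_i$ and $\gamma_i$ be the degrees and $\Gamma$-degrees of the basic invariants of $K$. Then
\[
\sum_{w\in W}(-1)^{\ell(w)}x^{L(w)}z^{w\cdot0}=\prod_{i=1}^{\rk K}(1-z^{\gamma_i}x^{m_i}).
\]
\end{thm}
\begin{proof}
We show that $\cH_S=\cF_S^{-1}$ by induction on $r$, the case $r=0$ being trivial.

Let $K$ act on the unit sphere $X$ of $\mf p$. By (G4) and Lemma~\ref{lem:stab}(i), each $K$-orbit in $\mf p$ meets the closed Weyl chamber of $\mf t$. It does so only once, as this is true of $U$-orbits. The centralizer in $U$ of a point of the chamber is connected and $\theta$-stable, and depends only on the set $J$ of walls containing the point. Hence radial projection of a simplex spanning the chamber is a section. Its faces are indexed by the sets $J\subsetneq S$, and the face $J$ has dimension $r-1-|J|$. By Lemma~\ref{lem:stab}, the corresponding summand of $C$ has Hilbert series $\pi_S(\cH_J)$. The same lemma, with $G=U$, gives $\pi_S(\cH_S)=\cH_S$.

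Consider the complex $R(K)\to C^0\to\dots\to C^{r-1}$, with $R(K)$ in position $0$. The group $\widehat\Gamma$ acts on $K$ and $X$ and fixes the section, so $\Psi$ respects $\Gamma$-degrees. By Lemma~\ref{lem:int} and (E2), the cohomology of this complex is a free $R(K)$-module on one generator, of total degree $N+r$ and $\Gamma$-degree $\kappa$. The cohomology in that total degree is one-dimensional. So the generator lies in a single position $p$ and polynomial degree $k$, with $p+2k=N+r$. Taking Euler characteristics,
\begin{equation}\label{eq:euler}
\sum_{J\subseteq S}(-1)^{|J|}\pi_S(\cH_J)=(-1)^Nx^kz^\kappa\,\cH_S.
\end{equation}

Put $z=1$ and let $x\to\infty$. By \eqref{eq:H}, every term on the left with $J\neq\emptyset$ tends to $0$, so the left-hand side tends to $1$. Therefore $k=\sum m_i$, which is $L(w_0)$ by Lemma~\ref{lem:rank}. Comparing \eqref{eq:euler} with Corollary~\ref{cor:alt}, and using the induction hypothesis for $J\ne S$, we get
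\[
\big((-1)^Nx^{k}z^\kappa-(-1)^r\big)\big(\cH_S-\cF_S^{-1}\big)=0.
\]
The first factor is invertible because $k\geq1$.
\end{proof}

We now list the factors. In the classical types we take, as in \cite{BC3}, $\alpha_i=e_{i+1}-e_i$ for $1\le i<n$, and $\alpha_0=e_1$, $2e_1$, $e_1+e_2$ in types $B_n$, $C_n$, $D_n$ respectively. Put $\zeta=z_{n-1}z_{n-3}\cdots$, the product ending with $z_1$ or $z_0$. Let $\epsilon=1$ if $n$ is even and $\epsilon=0$ if $n$ is odd. We abbreviate
\[
[a,b,\dots]=(1-x^a)(1-x^b)\cdots.
\]

\begin{cor}\label{cor:fin}
The series $\cF_S$ is multiplicative over irreducible components. For irreducible $\Phi$ it is as follows, where $m=\lfloor(n-1)/2\rfloor$ and $E_7$ is numbered as in Bourbaki.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l}
\Phi&\mf k&\cF_S\\\hline
A_{n-1}&\mf{so}_n&(1-\zeta x^{n/2})^\epsilon\,[2,4,\dots,2m]\\
B_n&\mf u_n&\prod_{i=1}^n(1-z_0^ix^i)\\
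C_n&\mf{so}_n\oplus\mf{so}_{n+1}&(1-\zeta x^{\lceil n/2\rceil})\,[2,4,\dots,2m]\,[2,4,\dots,2\lfloor n/2\rfloor]\\
D_n&\mf{so}_n\oplus\mf{so}_n&(1-\zeta x^{n/2})^\epsilon(1-z_0z_1\zeta x^{n/2})^\epsilon\prod_{i=1}^m(1-x^{2i})(1-z_0z_1x^{2i})\\
G_2&\mf{so}_4&[2,2]\\
F_4&\mf{sp}_3\oplus\mf{su}_2&[2,2,4,6]\\
E_6&\mf{sp}_4&[2,4,6,8]\\
E_7&\mf{su}_8&\prod_{i=2}^8(1-(z_2z_5z_7)^ix^i)\\
E_8&\mf{so}_{16}&[2,4,6,8,8,10,12,14]
\end{array}
\]
\end{cor}
\begin{proof}
Multiplicativity is clear. The second column lists the maximal compact subalgebras of the split forms of dual type \cite[Appendix C]{Kn}, and this gives the $m_i$. By Lemma~\ref{lem:stab} all $\gamma_i$ lie in $\Gamma_S$. This group is trivial in types $G_2$, $F_4$, $E_6$ and $E_8$, where the Cartan matrix has odd determinant.

In type $E_7$ we have $\Gamma_S=\{0,\kappa\}$ and $z^\kappa=z_2z_5z_7$. Comparing the leading terms in Theorem~\ref{thm:fin} gives $\sum\gamma_i=\kappa$. So a character with $\chi(\kappa)=-1$ acts nontrivially on $R(K)$. It is thus an outer automorphism of $\mf{su}_8$, and multiplies $\operatorname{tr}\xi^i$ by $(-1)^i$.

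In the classical types use the standard matrix models. Conjugation by a diagonal sign matrix $(\varepsilon_1,\dots,\varepsilon_n)$, acting on all summands of $\mf k$ and extended by $1$ on $\mf{so}_{n+1}$, realizes the character $\sum c_je_j\mapsto\prod\varepsilon_j^{c_j}$. It fixes traces of powers, and multiplies each Pfaffian by $\prod\varepsilon_j$, which is its value on $\zeta$. In types $A$ and $C$ these are all the characters. In types $B$ and $D$ one more generator of $\widehat\Gamma$ is needed, namely the character that is $-1$ at the node $0$ only. It acts on $\mf u_n$ by $\xi\mapsto-\xi^{\mathsf T}$, and on $\mf{so}_n\oplus\mf{so}_n$ by exchanging the summands. Take traces of powers and Pfaffians as basic invariants, and in type $D$ take their sums and differences over the two summands. These have the stated $\Gamma$-degrees.
\end{proof}

\begin{rmk}
At $z=1$ the rows $C_n$ and $F_4$ differ from the formulas printed in the September 2017 version of \cite{BC3}. The degree of $F$ must be the number of odd roots, which is $3$ for $C_2$ and $14$ for $F_4$, as in the table above.
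\end{rmk}

\section{Affine types}

In this section $\Phi$ is of affine type. The matrices of types $G_2^{(1)}$ and $D_4^{(3)}$ are transposes of each other and are congruent modulo $2$. By Lemma~\ref{lem:mult} they have the same odd length, so we may replace $G_2^{(1)}$ by $D_4^{(3)}$. The transpose of $(a_{st})$ is then of type $X_r^{(k)}$ with $k\le2$.

Let $U$, $\sigma$ and $\Sigma$ be as in Proposition~\ref{pro:alcove} for this type $X_r^{(k)}$. Let $f_1,\dots,f_r$ be basic invariants of $U$, of degrees $d_1,\dots,d_r$. The groups
\[
K'=U^\theta,\qquad K''=U^{\theta\sigma}
\]
are connected by (G3), and $G=K'\times K''$ acts on $U$ by $(h',h'')g=h'g(h'')^{-1}$. This is a Hermann action. The relation of such actions to affine Kac--Moody algebras is well known (see \cite{HG}), and their equivariant cohomology is studied in \cite{GHM}. What we need is the finer grading of that cohomology given by Lemma~\ref{lem:int}.

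\begin{lem}\label{lem:herm}
The map $\phi(v)=\exp(v/2)$, $v\in\Sigma$, is a section. If $\tau$ is the intersection of the facets in $J\subsetneq S$, then $R(G_\tau)$ has Hilbert series $\pi_S(\cH_J)|_{z=1}$.
\end{lem}
\begin{proof}
Let $v\in\Sigma$ and $g=\exp(v/2)$. The group $U_v$ is the fixed group of the automorphism $\Ad(g^2)\sigma$. Conjugation by $\theta$ inverts this automorphism, so $U_v$ is $\theta$-stable. For $h\in K'$ we have $\theta\sigma(g^{-1}hg)=g\sigma(h)g^{-1}$, which equals $g^{-1}hg$ if and only if $h\in U_v$. Hence the stabilizer of $g$ is
\[
\{(h,g^{-1}hg):h\in U_v^\theta\}.
\]
If $v'$ lies in the same open face as $v$, then $\exp((v'-v)/2)$ is central in $U_v=U_{v'}$, so the stabilizer is constant on the open face. Its Hilbert series is given by Lemma~\ref{lem:stab} and Proposition~\ref{pro:alcove}(i),(iv).

The map $g\mapsto g\,\theta\sigma(g)^{-1}$ sends each $G$-orbit into a $\sigma$-twisted conjugacy class, and sends $\phi(v)$ to $\exp v$. By Proposition~\ref{pro:alcove}(iii), distinct points of $\Sigma$ give distinct orbits.

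It remains to show that every orbit occurs. Give $U$ the Killing metric, and take a shortest geodesic from the orbit of $e$ to a given orbit. We may assume that it starts at $e$, and then it is orthogonal to $\mf k'+\mf k''$. So the given orbit contains $\exp(v/2)$ for some $v$ with $\theta v=-v$ and $\sigma v=v$. By (G4) applied to $U^\sigma$, conjugation by $K'\cap K''$ brings $v$ into $\mf t^\sigma$.

Now let $v_0$ be a point in the relative interior of a facet $s$ of $\Sigma$, and let $g_0=\exp(v_0/2)$. By Lemma~\ref{lem:stab}(i), some $h\in U_{v_0}^\theta$ acts on $\mf t^\sigma$ as the linear reflection $r_s$ in $\ker\beta_s$. The element $(h,g_0^{-1}hg_0)\in G$ sends $\exp(v/2)$ to $\exp(v'/2)$, where $v'=v_0+r_s(v-v_0)$ is the reflection of $v$ in that facet. By Proposition~\ref{pro:alcove}(ii), a sequence of such reflections brings $v$ into $\Sigma$.
\end{proof}

Let $B=R(G)=R(K')\otimes R(K'')$, and define $b_i\in B$ by $b_i(\xi',\xi'')=f_i(\xi')-f_i(\xi'')$. The next lemma uses the usual equivariant transgression forms (compare \cite{Je}).

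\begin{lem}\label{lem:kos}
There are forms $y_i\in\Omega_G(U)$ of degree $2d_i-1$, for $1\le i\le r$, such that:
\begin{enumerate}
\item[(i)] $d_Gy_i=b_i$;
\item[(ii)] the resulting map from the Koszul complex $B\otimes\Lambda(y_1,\dots,y_r)$ to $\Omega_G(U)$ is a quasi-isomorphism;
\item[(iii)] $\phi^*y_i$ is a $1$-form whose coefficients are homogeneous of degree $d_i-1$ in $(\xi',\xi'')$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\omega=g^{-1}dg$ and $\mu=\Ad(g^{-1})\xi'$, and define
\[
\Theta_t=\tfrac12(t^2-t)[\omega,\omega]+t\mu+(1-t)\xi'',\qquad
y_i=d_i\int_0^1f_i(\omega,\Theta_t,\dots,\Theta_t)\,dt.
\]
The forms $y_i$ are $G$-invariant because $f_i$ is invariant. We have $d\omega=-\frac12[\omega,\omega]$, $d\mu=-[\omega,\mu]$ and $\iota_{(\xi',\xi'')}\omega=\mu-\xi''$. Hence $D_t=d_G+t[\omega,\cdot\,]$ satisfies $D_t\Theta_t=0$ and $D_t\omega=\partial_t\Theta_t$. By the invariance of $f_i$,
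\[
d_Gy_i=\int_0^1\partial_tf_i(\Theta_t,\dots,\Theta_t)\,dt=f_i(\mu)-f_i(\xi'')=b_i.
\]

For (ii), filter the Koszul complex by the degree in $B$, and filter $\Omega_G(U)$ by polynomial degree. As $G$ is connected, the map induced on the cohomology of the associated graded complexes is a $B$-algebra map $B\otimes\Lambda(y_1,\dots,y_r)\to B\otimes H^*(U;\R)$. It sends $y_i$ to a nonzero multiple of the class of $f_i(\omega,[\omega,\omega],\dots,[\omega,\omega])$, so it is an isomorphism by (G5).

Finally, $\phi$ takes values in a torus, so $\phi^*[\omega,\omega]=0$. This gives (iii).
\end{proof}

If $\sigma=1$, then $K''=K'$. If $\sigma\ne1$, the $(-1)$-eigenspace of $\theta\sigma$ contains $\mf t^\sigma$, whose centralizer is $\mf t$. So $\theta\sigma$ is a Cartan involution of the quasi-split, non-split real form, and by \cite[Appendix C]{Kn} the possibilities are
\begin{equation}\label{eq:list}
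\begin{array}{c|c|c}
\mf u&\mf k'&\mf k''\\\hline
\mf{su}_n&\mf{so}_n&\mf s(\mf u_{\lfloor n/2\rfloor}\oplus\mf u_{\lceil n/2\rceil})\\
\mf{so}_{2n+2}&\mf{so}_{n+1}\oplus\mf{so}_{n+1}&\mf{so}_n\oplus\mf{so}_{n+2}\\
\mf e_6&\mf{sp}_4&\mf{su}_6\oplus\mf{su}_2
\end{array}
\end{equation}
In each row, one of $\mf k'$ and $\mf k''$ has the same rank as $\mf u$.

\begin{thm}\label{thm:aff}
Let $\Phi$ be of affine type, with $U$, $\sigma$, $K'$ and $K''$ as above. Then
\[
\sum_{w\in W}(-1)^{\ell(w)}x^{L(w)}=\frac{P_{\mf k'}(x)\,P_{\mf k''}(x)}{\prod_{i=1}^r(1-x^{d_i^*})},
\qquad\text{where}\quad
d_i^*=\begin{cases}d_i-1,&\text{if $\sigma=1$ and $d_i$ is odd,}\\ d_i,&\text{otherwise.}\end{cases}
\]
\end{thm}
\begin{proof}
The face of $\Sigma$ indexed by $J$ has dimension $|S|-1-|J|$. By Corollary~\ref{cor:alt}, Theorem~\ref{thm:fin} and Lemma~\ref{lem:herm},
\begin{equation}\label{eq:affeuler}
\frac1{F(x)}=\sum_{J\subsetneq S}(-1)^{|S|-1-|J|}\pi_S(\cH_J)\big|_{z=1}=\sum_{p,j}(-1)^px^j\dim H^p(C^{\bullet,j}).
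\end{equation}

Let $Z=\{i:d_i^*\ne d_i\}$. By Lemma~\ref{lem:rank}, for $i\in Z$ the invariant $f_i$ vanishes on $\mf k'=\mf k''$, so $b_i=0$. We claim that the $b_i$ with $i\notin Z$ form a regular sequence in $B$. By Lemma~\ref{lem:rank} and \eqref{eq:list}, one of the two factors of $G$, say $K''$, has rank $r-|Z|$. Adjoin to these $b_i$ the basic invariants of $K'$. We obtain $\rk G$ homogeneous elements of the polynomial ring $B$. The quotient by them is $R(K'')/(f_1,\dots,f_r)$, which is finite-dimensional by (G1). So they form a homogeneous system of parameters, and the claim follows.

By Lemma~\ref{lem:kos}(ii), the cohomology of $\Omega_G(U)$ therefore has a basis represented by the forms $b\prod_{i\in Y}y_i$. Here $Y\subseteq Z$, and $b$ runs over homogeneous lifts of a basis of $B/(b_i:i\notin Z)$. By Lemma~\ref{lem:kos}(iii), $\Psi$ sends such a form into $C^{p,j}$, with
\[
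p=|Y|,\qquad j=\deg b+\sum_{i\in Y}(d_i-1).
\]
By Lemma~\ref{lem:int} these images represent a basis of the cohomology of $C$. Hence the right-hand side of \eqref{eq:affeuler} equals
\[
\frac{\prod_{i\notin Z}(1-x^{d_i})}{P_{\mf k'}(x)P_{\mf k''}(x)}\ \prod_{i\in Z}(1-x^{d_i-1}).\qedhere
\]
\end{proof}

Put $\uu_n=[1,2,\dots,n]$, $\oo_{2n+1}=[2,4,\dots,2n]$ and $\oo_{2n}=[n]\,\oo_{2n-1}$. These are the polynomials $P_{\mf g}$ of the unitary and orthogonal Lie algebras.

\begin{cor}\label{cor:table}
In the affine types, $F(x)$ is as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l}
\Phi&F(x)\\\hline
A_{2n}^{(1)}&1\\
A_{2n-1}^{(1)}&(1-x^n)/(1+x^n)\\
B_n^{(1)}&\oo_{2n}\,\uu_n^2/\uu_{2n}\\
C_n^{(1)}&\oo_n\,\oo_{n+1}^2\,\oo_{n+2}/\oo_{2n+2}\\
D_n^{(1)}&\oo_n^4/\big(\oo_{2n-1}\,[2\lfloor n/2\rfloor]\big)\\
A_{2n}^{(2)}&\oo_{2n+1}\,\uu_n\,\uu_{n+1}/\uu_{2n+1}\\
A_{2n-1}^{(2)}&\oo_n^2\,\oo_{n+1}^2/\oo_{2n+1}\\
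D_{n+1}^{(2)}&\prod_{i=1}^n(1-x^i)/(1+x^i)\\
G_2^{(1)},\ D_4^{(3)}&[2,2,2]/[6]\\
F_4^{(1)}&[2,2,3,4,4,6]/[9,12]\\
E_6^{(2)}&[2,2,2,4,4,6]/[8,12]\\
E_6^{(1)}&[2,4,6]/[12]\\
E_7^{(1)}&[2,3,4,5,6,7,8]^2/[2,6,8,10,12,14,18]\\
E_8^{(1)}&[2,4,6,8,8,10,12,14]^2/[2,8,12,14,18,20,24,30]
\end{array}
\]
\end{cor}
\begin{proof}
Transposition exchanges $B_n^{(1)}$ with $A_{2n-1}^{(2)}$, $C_n^{(1)}$ with $D_{n+1}^{(2)}$, $F_4^{(1)}$ with $E_6^{(2)}$, and $G_2^{(1)}$ with $D_4^{(3)}$. It fixes the other types. Now substitute the algebras from Corollary~\ref{cor:fin} and \eqref{eq:list} into Theorem~\ref{thm:aff}.
\end{proof}

\section{Signed generating functions for Kac--Moody Weyl groups}

In this last section we combine the results of \S3 and \S5 into one formula, valid for all admissible systems and all quotients. For spherical $I\subseteq S$, write $\cF_I=\prod_i(1-z^{\gamma_i}x^{m_i})$ as in Corollary~\ref{cor:fin}, and put
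\[
h_I(x)=\frac1{2^{|S|}}\sum_{\lambda\in Q/2Q}\ \prod_i\frac1{1-(-1)^{\langle\lambda,\gamma_i\rangle}x^{m_i}}.
\]

\begin{thm}\label{thm:main}
Let $\Phi$ be the real root system of a generalized Cartan matrix for which $F(x)$ exists. Then, for every $J\subseteq S$,
\[
\sum_{w\in W^J}(-1)^{\ell(w)}x^{L(w)}=
\frac{\displaystyle\sum_{I\subseteq J,\ I\text{ spherical}}(-1)^{|I|}\,h_I(x^{-1})}{\displaystyle\sum_{I\subseteq S,\ I\text{ spherical}}(-1)^{|I|}\,h_I(x^{-1})}.
\]
In particular this series is rational. If $J$ is spherical, it equals $F(x)\,h_J(x)$. In finite and affine type, $F(x)$ is the product given by Corollary~\ref{cor:fin} at $z=1$ and by Corollary~\ref{cor:table}, respectively.
\end{thm}
\begin{proof}
The average of $(-1)^{\langle\lambda,\gamma\rangle}$ over $\lambda$ is $1$ if $\gamma\in\Gamma_S$, and $0$ otherwise. Hence $h_I=\pi_S(\cF_I^{-1})|_{z=1}$, and we use this to define $h_I$ for all $I\subseteq S$. By Theorem~\ref{thm:quot}, the sum over $W^J$ is $Fh_J=h_J/h_S$.

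Let $I$ be spherical, with longest element $w_I$. Every other element of $W_I$ keeps some simple root $\alpha_s$, $s\in I$, positive. So $M_{w_I}(1)$ is the leading term of $\cF_I$, which by Theorem~\ref{thm:fin} is $\prod_i(-z^{\gamma_i}x^{m_i})$. It follows that $M_{w_I}(1)\,\cF_I(x)^{-1}=\cF_I(x^{-1})^{-1}$.

Now let $I$ be arbitrary. Apply Corollary~\ref{cor:alt} to $W_I$, whose root system is again admissible, and then apply $\pi_S$. Since $\pi_S\pi_I=\pi_S$, we get
\[
\sum_{J\subseteq I}(-1)^{|J|}h_J(x)=\begin{cases}h_I(x^{-1}),&\text{if $I$ is spherical,}\\0,&\text{otherwise.}\end{cases}
\]
By M\"obius inversion, $h_J(x)$ is the sum of $(-1)^{|I|}h_I(x^{-1})$ over the spherical $I\subseteq J$.
\end{proof}

By inclusion--exclusion, the theorem also gives the signed generating function over every right descent class.

As an example, take the quotient of $E_8$ by $E_7$. Here $\Gamma_S=0$, so
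\[
h_J=\frac{1+x^8+x^{10}+x^{12}}{[2,4,6,6,8,10,14]},
\]
and the series of the quotient is $(1+x^6)(1-x^8)(1+x^8+x^{10}+x^{12})$.

Our last result shows that the factorization of $F$ in finite and affine types does not extend to all groups whose proper parabolic subgroups are finite.

\begin{cor}
Let $\Phi$ be the compact hyperbolic system with matrix
\[
(a_{st})=\begin{pmatrix}2&-2&0&-1\\-1&2&-1&0\\0&-1&2&-1\\-1&0&-2&2\end{pmatrix},
\]
and let $q=x^2$. Then
\[
F(x)=\frac{(1+q)(1-q)^2(1-q^3)}{1+q+3q^2+4q^3+3q^4+q^5+q^6},
\]
and this is not a ratio of products of cyclotomic polynomials.
\end{cor}
\begin{proof}
All proper subsets of $S$ are spherical, so $\Phi$ is admissible by the argument used for affine types in Proposition~\ref{pro:adm}. The matrix is invertible modulo $2$, so $\Gamma_S=0$ and $h_J$ is the coefficient of $z^0$ in $\cF_J^{-1}$. There are two subdiagrams of each of the types $B_3$, $C_3$, $B_2$, $A_1\times A_1$ and $A_2$, and four of type $A_1$. By Corollaries~\ref{cor:alt} and~\ref{cor:fin},
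\[
\frac1F=\frac{2(1+q^2)}{(1-q)^2(1-q^3)}+\frac2{(1-q)^2(1-q^2)}-\frac4{(1-q)^2}-\frac2{1-q}+\frac4{1-q}-1,
\]
which simplifies to the stated formula. The denominator of $F$ equals $q^3(y^3+y^2+2)$ with $y=q+q^{-1}$. This cubic has two non-real roots, so $F$ has poles off the unit circle.
\end{proof}

\end{document}
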